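\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label={(\textit{\roman*})},leftmargin=*}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
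\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal H\"older Regularity of the Gradient of the Value Function for Infinite-Dimensional Finite-Horizon Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spatial regularity of the value function in finite-horizon optimal stopping of semilinear stochastic evolution equations in Hilbert spaces. For analytic semigroups and additive noise we give, for each $\alpha\in(0,1]$, a necessary and sufficient condition on the noise for the value function to be of class $\Cc^{1,\alpha}_{\loc}$ for all Lipschitz costs and regular obstacles. In particular, $\Cc^{1,1}$ regularity holds exactly when the noise operator is onto, so in infinite dimensions it fails for every trace-class noise. For the stochastic heat equation with covariance $(-\Delta)^{-\kappa}$ the optimal exponent is $1/(1+\kappa)$, for every $\kappa\ge0$. A recent theorem of Bolli and Ferrari gives the exponents below $(1-\kappa)/(1+\kappa)$, for $1/2<\kappa<1$. With Lipschitz multiplicative noise and admissible semiconcave obstacles the optimal exponent is $1/(1+2\kappa)$. In the abstract setting of Bolli and Ferrari we also remove the assumption on second derivatives of the transition semigroup and reach the endpoint exponent, which is sharp.
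\end{abstract}

\noindent\textbf{Keywords}: optimal stopping, obstacle problem, stochastic evolution equations, smooth fit, optimal regularity.

\smallskip\noindent\textbf{AMS classification}: 60G40, 60H15, 35R15, 35B65, 49J40.

\section{Introduction}

For a nondegenerate diffusion in $\R^d$ and smooth data, the value function of an optimal stopping problem has a Lipschitz spatial gradient, and in general no more. When the state solves a stochastic partial differential equation, the noise typically becomes weak at high frequencies, and even differentiability is delicate. Bolli and Ferrari \cite{BF} recently proved that the gradient exists and is H\"older continuous if the transition semigroup is sufficiently smoothing. Their exponent tends to zero as the singularity of the semigroup ceases to be integrable.

This paper identifies the optimal exponent. For regular obstacles it is governed by an interpolation inequality between the noise and the generator, and the integrability threshold plays no role. For analytic semigroups and additive noise this inequality is both necessary and sufficient.

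\paragraph{The Framework.}
The state takes values in a separable Hilbert space $H$ and is the mild solution $X=X^{t,x}$ of
\begin{equation}\label{eq:sde}
\mathrm dX_s=[AX_s+b(s,X_s)]\dd s+\sigma(s,X_s)\dd W_s,\qquad X_t=x,
\end{equation}
with Lipschitz coefficients. For a running cost $f$, an obstacle $\Phi$ and a terminal cost $\Psi$, the value function is
\begin{equation}\label{eq:value}
V(t,x):=\inf_{\tau}\E\Big[\int_t^\tau f(s,X_s)\dd s+\Phi(\tau,X_\tau)\ind_{\{\tau<T\}}+\Psi(X_T)\ind_{\{\tau=T\}}\Big],
\end{equation}
where $\tau$ ranges over stopping times with values in $[t,T]$. The data are locally Lipschitz with polynomial growth.

\paragraph{Literature Overview.}
The closest result is \cite[Theorem 5.7]{BF}. It assumes that the obstacle is admissible, and that the first and second derivatives of the transition semigroup $P_{t,s}$ are of order $(s-t)^{-\gamma}$ and $(s-t)^{-2\gamma}$ with $\gamma<1$. It concludes that $V(t,\cdot)\in\Cc^{1,\alpha}_{\loc}(H)$ when $\gamma(1+\alpha)<1$. For the heat equation this covers the covariances $(-\Delta)^{-\kappa}$ with $1/2<\kappa<1$, where $\gamma=(1+\kappa)/2$ and $\alpha<1/3$.

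Earlier, $V$ was characterized as a viscosity solution in \cite{GS} and as a locally Lipschitz mild solution in \cite{FMT}. Smooth fit for a stationary problem with semiconcave data is proved in \cite{FFRR}. \'Swi\k{e}ch and Teixeira \cite{ST} bound second derivatives along the diffusion directions for stationary $Q$-elliptic obstacle problems, a precursor of Theorem \ref{thm:noise} below. Sharp H\"older estimates for linear equations driven by Mehler semigroups, with the endpoint exponent $1/\gamma$, are due to Lunardi and R\"ockner \cite{LR}. In finite dimensions, see \cite{Ca} for the classical $\Cc^{1,1}$ theory, \cite{FNPP} for optimal intrinsic regularity for Kolmogorov operators, and \cite{Bo} for Lipschitz regularity in the degenerate directions.

\paragraph{Methods and Results.}
Let $\K_1$ be the set of $p\in H$ such that $\langle p,z\rangle\le\int_0^T\|e^{sA}z\|\dd s$ for all $z\in H$. It contains a ball of $\Dom(A^*)$. Our main result (Theorem \ref{thm:iff}) concerns an analytic semigroup, a continuous drift and $\sigma\equiv B$. For $\alpha\in(0,1]$, it states that $V(t,\cdot)\in\Cc^{1,\alpha}_{\loc}(H)$ for all Lipschitz costs and regular obstacles \emph{if and only if}
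\[
\|p\|^{1+\alpha}\le K\|B^*p\|^{2\alpha}\qquad\text{for some $K$ and all }p\in\K_1 .
\]
Sufficiency holds for every $C_0$-semigroup, and it has a version for multiplicative noise (Theorem \ref{thm:elliptic}). Theorem \ref{thm:smoothing} strengthens \cite[Theorem 5.7]{BF} in its own setting: the first-order estimate alone suffices, and the endpoint $\gamma(1+\alpha)=1$ is attained when $\gamma>1/2$. For the semilinear heat equation with $\sigma\sigma^*\ge c(-\Delta)^{-\kappa}$ we obtain the following exponents. Each is attained, and none can be improved (Theorem \ref{thm:heat}).
\begin{center}
\begin{tabular}{llll}
\hline
Obstacle & Noise & Range & Exponent $\alpha$\\
\hline
admissible & additive or multiplicative & $0<\kappa<1$ & $(1-\kappa)/(1+\kappa)$\\
admissible and semiconcave & additive or multiplicative & $\kappa>0$ & $1/(1+2\kappa)$\\
regular & additive & $\kappa\ge0$ & $1/(1+\kappa)$\\
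\hline
\end{tabular}
\end{center}
The second line covers all three classes of examples in \cite[Section 6]{BF}.

We first show that $V$ is Lipschitz in a norm weaker than that of $H$. Estimates in negative norms are standard in viscosity theory \cite[Chapter 3]{FGS}; for semiconcave obstacles we obtain one without assuming it of the data. We then compare the state over one short time step with a Gaussian variable, as in the approach to densities of \cite{FP,Ro}. Up to an error that is small in the weak norm, every increment can be absorbed by a shift of this Gaussian, which gives a contraction for second differences. The case $\alpha=1$ follows the classical scheme \cite{Ca} of proving quadratic growth at contact points and propagating it, with a one-dimensional Gaussian shift in place of the Harnack inequality. The counterexamples are built at points where stopping at once and continuing have almost the same cost.

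\section{Abstract Framework}

This section fixes the notation, the standing assumptions and the classes of obstacles.

\subsection{Functional Setting and Weak Norms}

Let $H$ and $\Xi$ be real separable Hilbert spaces, let $A$ generate a $C_0$-semigroup on $H$, and put $M:=\sup_{0\le s\le T}\|e^{sA}\|$. We write
\[
w_m(x):=(1+\|x\|)^m,\qquad \Delta_v^2g(x):=g(x+v)+g(x-v)-2g(x),\qquad \|Y\|_k:=(\E\|Y\|^k)^{1/k}.
\]
Given a seminorm $N$ on $H$, a function $g$ on $[0,T]\times H$ is \emph{$N$-Lipschitz} if
\[
|g(t,x)-g(t,y)|\le K\big(w_m(x)+w_m(y)\big)N(x-y)\qquad\text{for all }t,x,y.
\]
The class $\Lip_m$ consists of the continuous, $\|\cdot\|$-Lipschitz functions with $|g|\le Kw_m$. In all hypotheses $K\ge1$ and $m\ge1$ are arbitrary constants, and may be increased. The constant $C$ changes from line to line.

\begin{definition}[Weak Norms]
For $\theta\in\{\frac12,1\}$, set
\[
N_\theta(z):=\int_0^Ts^{\theta-1}\|e^{sA}z\|\dd s,\qquad \K_\theta:=\{p\in H:\langle p,z\rangle\le N_\theta(z)\text{ for all }z\in H\}.
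\]
\end{definition}

The set $\K_\theta$ is bounded, convex and symmetric, and $N_\theta(z)=\sup_{p\in\K_\theta}\langle p,z\rangle$ by the Hahn--Banach theorem. Since $\|e^{rA}z\|\le M\|e^{sA}z\|$ when $0\le r-s\le T$, for $0<r\le T$ we have
\begin{equation}\label{eq:weak}
N_\theta(e^{rA}z)\le MN_\theta(z),\qquad e^{rA^*}\K_\theta\subset M\K_\theta,\qquad \sum_{j\ge0}(2^{-j}r)^\theta\|e^{2^{-j}rA}z\|\le CN_\theta(z).
\end{equation}
Integrating the derivative of $s\mapsto(1-s/T)\langle p,e^{sA}z\rangle$ gives
\begin{equation}\label{eq:dom}
|\langle p,z\rangle|\le\big(\|A^*p\|+\|p\|/T\big)N_1(z),\qquad p\in\Dom(A^*).
\end{equation}

\subsection{Stochastic Dynamics}

Let $W$ be a cylindrical Wiener process on $\Xi$, on a filtered probability space with the usual conditions. Assumptions \ref{ass:dyn} and \ref{ass:data} are in force throughout.

\begin{assumption}[Coefficients]\label{ass:dyn}
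The map $b:[0,T]\times H\to H$ is Borel, and it is Lipschitz with linear growth in $x$, uniformly in $t$. Moreover, one of the following holds.
\begin{enumerate}
\item \emph{Trace-class noise.} The map $\sigma:[0,T]\times H\to\Lc_2(\Xi,H)$ has the same properties.
\item \emph{Additive noise.} $\sigma\equiv B\in\Lc(\Xi,H)$, and $\int_0^Ts^{-\eta}\|e^{sA}B\|_{\Lc_2}^2\dd s<\infty$ for some $\eta>0$.
\end{enumerate}
\end{assumption}

Case (\textit{i}) is the setting of \cite{BF}. Case (\textit{ii}) also allows space-time white noise. We recall from \cite[Chapters 5, 7 and 9]{DPZ} that \eqref{eq:sde} defines a continuous strong Markov process and that, for every $k\ge2$,
\begin{equation}\label{eq:mom}
\Big\|\sup_s\|X^{t,x}_s\|\Big\|_k\le Cw_1(x),\qquad \Big\|\sup_s\|X^{t,x}_s-X^{t,y}_s\|\Big\|_k\le C\|x-y\|.
\end{equation}
For $k>2$, the factorization method gives
\begin{equation}\label{eq:max}
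\Big\|\sup_{t\le s\le t+h}\Big\|\int_t^se^{(s-r)A}\phi_r\dd W_r\Big\|\Big\|_k\le Ch^{\frac12-\frac1k}\Big(\E\int_t^{t+h}\|\phi_r\|_{\Lc_2}^k\dd r\Big)^{1/k}.
\end{equation}
We put $P_{t,s}[\varphi](x):=\E\varphi(X_s^{t,x})$ and denote by $\Lc$ the Kolmogorov operator of \eqref{eq:sde}. Weights inside expectations are estimated by H\"older's inequality and \eqref{eq:mom} without further comment.

\subsection{The Optimal Stopping Problem}

\begin{assumption}[Problem Data]\label{ass:data}
The functions $f$, $\Phi$ and $\Psi$ belong to $\Lip_m$, and $\Psi\le\Phi(T,\cdot)$.
\end{assumption}

We use the following standard consequences of the continuity of the flow and of the theory of Snell envelopes; see \cite[Chapter I]{PS}, \cite{FMT} and \cite[Section 4]{BF}. We have $V\in\Lip_m$, $V\le\Phi$ and $V(T,\cdot)=\Psi$. The process $V(s,X_s^{t,x})+\int_t^sf(r,X_r^{t,x})\dd r$ is a submartingale, and it is a martingale when stopped at
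\[
\tau^*_{t,x}:=\inf\{s\ge t:V(s,X_s^{t,x})=\Phi(s,X^{t,x}_s)\}\wedge T.
\]

\begin{definition}[Classes of Obstacles]\label{def:obst}
The obstacle $\Phi$ is called:
\begin{enumerate}
\item \emph{weakly admissible} if, for all $t\le s$ and $x$,
\begin{equation}\label{eq:mv}
|P_{t,s}[V(s,\cdot)](x)-V(t,x)|\le K(s-t)w_m(x);
\end{equation}
\item \emph{semiconcave} if $\Delta^2_v\Phi(t,x)\le Kw_m(x)w_m(v)\|v\|^2$ for all $t,x,v$;
\item \emph{regular} if $\Phi$ and $-\Phi$ are semiconcave, $\Phi$ is $N_1$-Lipschitz, and, for all $t\le s$ and $x$,
\begin{equation}\label{eq:super}
P_{t,s}[\Phi(s,\cdot)](x)\le\Phi(t,x)+K(s-t)w_m(x).
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}[Sufficient Conditions for Weak Admissibility]\label{lem:adm}
An obstacle is weakly admissible if it is admissible in the sense of \cite[Definition 4.11]{BF}, or if it satisfies \eqref{eq:super}.
\end{lemma}

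\begin{proof}
The penalized solutions of \cite{BF} satisfy $u_\varepsilon(t)=P_{t,s}[u_\varepsilon(s)]+\int_t^sP_{t,r}[f(r)-\Pi_\varepsilon(r)]\dd r$. Admissibility means that $0\le\Pi_\varepsilon\le Kw_m$ uniformly in $\varepsilon$. It implies $u_\varepsilon\downarrow V$ by \cite[Theorems 4.14 and 4.16]{BF}, and \eqref{eq:mv} follows in the limit.

Now assume \eqref{eq:super} and let $\rho:=\tau^*_{t,x}\wedge s$. On $\{\rho<s\}$ we have $V(\rho,X_\rho)=\Phi(\rho,X_\rho)$. Since $V\le\Phi$, the strong Markov property gives $\E V(s,X_s)\le\E V(\rho,X_\rho)+C(s-t)w_m(x)$. The martingale property then gives the upper bound in \eqref{eq:mv}. The submartingale property gives the lower bound.
\end{proof}

\begin{remark}[Examples]\label{rem:ex}
Constant obstacles are regular. For trace-class noise, so is every $\Phi\in\Cc^{1,2}$ for which $\partial_t\Phi$, $\nabla\Phi$, $\nabla^2\Phi$ and $A^*\nabla\Phi$ are continuous with polynomial growth. This follows from It\^o's formula and \eqref{eq:dom}, and it is the class of \cite[Assumption 6.3]{BF}. The other admissible examples of \cite[Section 6]{BF} are $\|x\|^2$ and $g(\langle p,x\rangle)$, with $g$ concave and Lipschitz and $p\in\Dom(A^*)$. Both are semiconcave, and the second is $N_1$-Lipschitz by \eqref{eq:dom}.
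\end{remark}

To absorb the singularity at the horizon, we work with
\[
u(t,x):=(T-t)V(t,x).
\]
This function belongs to $\Lip_m$, and it satisfies \eqref{eq:mv} whenever $V$ does.

\section{Lipschitz Estimates in Weak Norms}

In this section we show that $u$ is insensitive to increments which the semigroup damps quickly. No nondegeneracy of the noise is needed. We shall sometimes assume
\begin{equation}\label{eq:sigweak}
\|\sigma(t,x+z)-\sigma(t,x)\|_{\Lc_2}\le KN_{1/2}(z),
\end{equation}
which is trivially true for additive noise.

\begin{lemma}[Increments of the Flow]\label{lem:flow}
Let $z_s:=e^{(s-t)A}z$, $R_s:=X^{t,x+z}_s-X^{t,x}_s-z_s$ and $k>2$. Then
\[
\Big\|\sup_{t\le s\le t+h}\|R_s\|\Big\|_k\le C\sqrt h\,\|z\|.
\]
If \eqref{eq:sigweak} holds, then also $\big\|\sup_{t\le s\le T}\|R_s\|\big\|_k\le CN_1(z)$.
\end{lemma}

\begin{proof}
The first bound follows from the mild equation, \eqref{eq:mom} and \eqref{eq:max}. For the second, split the increments of $b$ and $\sigma$ at the point $X^{t,x}_s+z_s$. The increment of $b$ from $X^{t,x}_s$ to this point contributes at most $CN_1(z)$. For that of $\sigma$, apply \eqref{eq:max} on each interval $2^{-j-1}T\le s-t\le2^{-j}T$. By \eqref{eq:weak}, its contribution is at most
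\[
C\sum_{j\ge0}2^{-j/2}N_{1/2}(e^{2^{-j-1}TA}z)\le C\int_0^T\!\!\int_0^T\frac{\|e^{(r+s)A}z\|}{\sqrt{rs}}\dd r\dd s\le C\int_0^{2T}\|e^{sA}z\|\dd s\le CN_1(z).
\]
The remaining increments are bounded by $C\|R_s\|$. We conclude by \eqref{eq:max} and Gronwall's lemma.
\end{proof}

\begin{proposition}[Weakly Lipschitz Obstacles]\label{prop:one}
If $\Phi$ is $N_1$-Lipschitz and \eqref{eq:sigweak} holds, then $u$ is $N_1$-Lipschitz.
\end{proposition}

\begin{proof}
Use the same stopping time in \eqref{eq:value} from $x$ and from $x+z$. By Lemma \ref{lem:flow}, the two costs differ by at most
\[
C\big(w_m(x)+w_m(x+z)\big)\Big(N_1(z)+\int_t^T\|z_s\|\dd s+\sup_sN_1(z_s)+\|z_T\|\Big).
\]
By \eqref{eq:weak}, the last factor is at most $CN_1(z)/(T-t)$.
\end{proof}

The next result applies to obstacles such as $\|x\|^2$, which need not be Lipschitz in any weaker norm.

\begin{proposition}[Semiconcave Obstacles]\label{prop:half}
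If $\Phi$ is weakly admissible and semiconcave, then $u$ is $N_{1/2}$-Lipschitz.
\end{proposition}

\begin{proof}
Let $\omega(s,y):=\E\sup_{s\le r\le T}w_m(X_r^{s,y})$. By \eqref{eq:mom} and the strong Markov property,
\[
w_m\le\omega\le Cw_m,\qquad\omega(s,y+y')\le(1+C\|y'\|)\omega(s,y),\qquad\E\,\omega(\rho,X_\rho^{s,y})\le\omega(s,y),
\]
for $\|y'\|\le M\sqrt T$ and all stopping times $\rho$ in $[s,T]$. Fix $t<T$ and $z\in H$, put $z_s:=e^{(s-t)A}z$, and define
\[
\mu(s):=\sup_{y\in H}\frac1{\omega(s,y)}\limsup_{\varepsilon\to0}\frac{V(s,y+\varepsilon z_s)-V(s,y)}{|\varepsilon|}.
\]
The function $V(s,\cdot)$ is locally Lipschitz on lines, and both signs of $\varepsilon$ are allowed. Hence $0\le\mu(s)\le C\|z_s\|$, and on each line in the direction $z_s$ the derivative of $V(s,\cdot)$ is bounded in modulus by $\mu(s)\omega$ almost everywhere. We claim that
\begin{equation}\label{eq:rec}
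\mu(s)\le\bar\mu:=(1+C\sqrt h)\mu(s')+C\sqrt h\,\|z_s\|,\qquad t\le s<s'=s+h\le T.
\end{equation}
We may assume $z_s\ne0$.

\emph{Step 1: Contact points.} Let $r\in[s,s')$ and $\varrho=\pm\sqrt h/\|z_s\|$, so that $\|\varrho z_r\|$ and $\|\varrho z_{s'}\|$ are at most $M\sqrt h$. By \eqref{eq:mv} and Lemma \ref{lem:flow},
\[
|V(r,y+\varrho z_r)-V(r,y)|\le\E\big|V(s',X^{r,y}_{s'}+\varrho z_{s'})-V(s',X_{s'}^{r,y})\big|+Chw_m(y)\le|\varrho|\,\bar\mu\,\omega(r,y).
\]
Suppose that $V(r,y)=\Phi(r,y)$. For large $C$, the function $c(\varepsilon):=\Phi(r,y+\varepsilon z_r)-Cw_m(y)\|z_s\|^2\varepsilon^2$ is concave on $[-|\varrho|,|\varrho|]$. Taking $\varrho$ and $\varepsilon$ of opposite signs and using $V\le\Phi$, we get
\[
\frac{c(\varepsilon)-c(0)}{|\varepsilon|}\le\frac{c(0)-c(\varrho)}{|\varrho|}\le\frac{V(r,y)-V(r,y+\varrho z_r)+Chw_m(y)}{|\varrho|}.
\]
Using $V\le\Phi$ again and enlarging the constant in $\bar\mu$, we obtain
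\begin{equation}\label{eq:slope}
\limsup_{\varepsilon\to0}\frac{V(r,y+\varepsilon z_r)-V(r,y)}{|\varepsilon|}\le\bar\mu\,\omega(r,y).
\end{equation}
By the definition of $\mu(s')$, this inequality also holds for $r=s'$ and every $y$.

\emph{Step 2: Arbitrary points.} Let $X=X^{s,y}$ and $\rho=\tau^*_{s,y}\wedge s'$. Apply the martingale property from $y$, the submartingale property from $y+\varepsilon z_s$, and Lemma \ref{lem:flow}. For small $\varepsilon$,
\[
V(s,y+\varepsilon z_s)-V(s,y)\le\E\big[V(\rho,X_\rho+\varepsilon z_\rho)-V(\rho,X_\rho)\big]+C|\varepsilon|\sqrt h\,\|z_s\|w_m(y).
\]
The difference quotients are dominated because $V\in\Lip_m$. Fatou's lemma and \eqref{eq:slope} therefore give \eqref{eq:rec}.

\emph{Step 3: Iteration.} Let $s_j:=t+2^{-j}(T-t)$. Apply \eqref{eq:rec} on $[t,s_n],[s_n,s_{n-1}],\dots,[s_1,s_0]$. The product of the factors $1+C\sqrt h$ is bounded uniformly in $n$. Letting $n\to\infty$ and using \eqref{eq:weak},
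\[
\mu(t)\le C\|z_T\|+C\sum_{j\ge1}(s_j-t)^{1/2}\|z_{s_j}\|\le C(T-t)^{-1/2}N_{1/2}(z).
\]
Integration along the segment from $x$ to $x+z$ completes the proof.
\end{proof}

\section{Regularity of the Value Function}

We now pass from Lipschitz estimates to estimates on the gradient. For $\alpha\in(0,1]$, we say that $V$ has \emph{property $(\mathrm R_\alpha)$} if $V(t,\cdot)$ is Fr\'echet differentiable for $t<T$ and there are $C$ and $n$ such that
\[
\|\nabla V(t,x)-\nabla V(t,y)\|\le\frac{Cw_n(x)}{T-t}\|x-y\|^\alpha,\qquad t<T,\quad\|x-y\|\le1.
\]

\subsection{A General Criterion}

We begin with two elementary facts.

\begin{lemma}[Second Differences]\label{lem:second}
Let $\alpha\in(0,1]$, and let $g:H\to\R$ be bounded on bounded sets, with $|\Delta_v^2g(x)|\le Lw_n(x)\|v\|^{1+\alpha}$ for $\|v\|\le1$. Then $g$ is Fr\'echet differentiable, and $\|\nabla g(x)-\nabla g(y)\|\le CLw_n(x)\|x-y\|^\alpha$ for $\|x-y\|\le1$.
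\end{lemma}

\begin{proof}
The quotients $d_j:=2^j(g(x+2^{-j}v)-g(x))$ satisfy $d_j-d_{j+1}=2^j\Delta^2_{2^{-j-1}v}g(x+2^{-j-1}v)$. So they converge to a limit $\ell_x(v)$, and
\[
|g(x+v)-g(x)-\ell_x(v)|\le CLw_n(x)\|v\|^{1+\alpha},\qquad\|v\|\le2.
\]
Clearly $\ell_x(2v)=2\ell_x(v)$. The hypothesis at the midpoint of $x+2^{-j}v$ and $x+2^{-j}v'$ shows that $\ell_x$ is additive. Being bounded on the unit ball, it is linear and continuous. Finally, for $\|v\|=\|x-y\|$, expand $g(y+v)-g(y)$ around $y$ and around $x$, and subtract.
\end{proof}

\begin{lemma}[Gaussian Shifts]\label{lem:gauss}
Let $\xi$ be a standard normal variable.
\begin{enumerate}
\item Let $Z$ be a centered Gaussian variable in $H$ with covariance $Q$, and let $\langle a,p\rangle^2\le\langle Qp,p\rangle$ for all $p$. Then $Z$ has the law of $Z'+\xi a$, with $Z'$ centered Gaussian and independent of $\xi$.
\item For Borel $g:\R\to\R$ of polynomial growth and $0<\delta\le1$,
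\[
|\E\,\Delta_\delta^2g(\xi)|\le C\delta^2\int_\R|\Delta^2_sg(0)|e^{-s^2/4}\dd s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (\textit{i}), take $Z'$ with covariance $Q-a\otimes a\ge0$. For (\textit{ii}), let $\phi$ be the density of $\xi$. The function $\Delta^2_\delta\phi$ is even, has integral zero, and is bounded by $C\delta^2e^{-s^2/4}$. Moreover, $\E\Delta^2_\delta g(\xi)=\int g\,\Delta^2_\delta\phi=\frac12\int\Delta_s^2g(0)\,\Delta_\delta^2\phi(s)\dd s$.
\end{proof}

For $0<h\le T-t$ we freeze the noise along the free trajectory, setting
\[
Z:=\int_t^{t+h}e^{(t+h-s)A}\sigma(s,e^{(s-t)A}x)\dd W_s.
\]
This variable is centered Gaussian, with $\|Z\|_k\le Cw_1(x)$. Its covariance $Q=Q_{t,x,h}$ is given by
\[
\|Q^{1/2}p\|^2=\int_t^{t+h}\|\sigma(s,e^{(s-t)A}x)^*e^{(t+h-s)A^*}p\|^2\dd s.
\]
For $\|y\|\le1$ we have
\begin{equation}\label{eq:freeze}
\|X^{t,x+y}_{t+h}-e^{hA}(x+y)-Z\|_2\le C\big(hw_1(x)+\|y\|^2\big).
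\end{equation}
Indeed, the drift contributes $Chw_1(x)$, and for additive noise there is no other term. For trace-class noise, use the It\^o isometry, the bound $\|X_s^{t,x+y}-e^{(s-t)A}x\|_2\le C(\|y\|+\sqrt h\,w_1(x))$, and $\sqrt h\|y\|\le h+\|y\|^2$.

\begin{proposition}[Regularity Criterion]\label{prop:crit}
Let $\alpha\in(0,1)$ and let $\Phi$ be weakly admissible. Let $\K\subset H$ be nonempty, bounded, convex and symmetric, and suppose that $u$ is $N$-Lipschitz for $N(z):=\sup_{p\in\K}\langle p,z\rangle$. If
\begin{equation}\label{eq:obs}
h^{\frac1{1+\alpha}}\|e^{hA^*}p\|\le Kw_m(x)\big(\|Q_{t,x,h}^{1/2}p\|+h\big)
\end{equation}
for all $p\in\K$, $x\in H$ and $0\le t<t+h\le T$, then $V$ has property $(\mathrm R_\alpha)$.
\end{proposition}

\begin{proof}
Let $n:=3m+1$. For $\eta>0$, consider the finite quantity
\[
S:=\sup_{t,x,v}\frac{|\Delta_v^2u(t,x)|}{w_n(x)w_n(v)(\|v\|^{1+\alpha}+\eta)}.
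\]
By Lemma \ref{lem:second}, it suffices to bound $S$ independently of $\eta$. The quotient is at most $C$ when $\|v\|>1$. Let $0<r:=\|v\|\le1$ and $\delta\in(0,1)$, and set
\[
h:=\big(Kw_m(x)r/\delta\big)^{1+\alpha}\ge r^2.
\]
Below, $C$ depends on neither $\delta$ nor $\eta$. If $h>T-t$, then $|\Delta^2_vu(t,x)|\le Chw_m(x)$ by the definition of $u$.

Assume $h\le T-t$ and put $z:=e^{hA}v/\delta$, so that $\|z\|\le Mr/\delta\le C$. By \eqref{eq:obs}, $\langle z,p\rangle\le\|Q^{1/2}p\|+h$ for $p\in\K$. The minimax theorem, applied on the weakly compact unit ball, yields
\[
\min_{\|\zeta\|\le1}N(z-Q^{1/2}\zeta)=\sup_{p\in\K}\big(\langle z,p\rangle-\|Q^{1/2}p\|\big)\le h.
\]
Let $a:=Q^{1/2}\zeta$ for a minimizer $\zeta$. By Lemma \ref{lem:gauss}(\textit{i}), $Z$ has the law of $Z'+\xi a$, and $\|a\|+\|Z'\|_k\le Cw_1(x)$. Define
\[
g(s):=\E\,u(t+h,e^{hA}x+Z'+sz),\qquad s\in\R.
\]
For $j\in\{-1,0,1\}$ we use first \eqref{eq:mv} and \eqref{eq:freeze}, and then $N(z-a)\le h$:
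\begin{align*}
u(t,x+jv)&=\E\,u(t+h,e^{hA}x+j\delta z+Z'+\xi a)+O(hw_{m+1}(x))\\
&=\E\,g(\xi+j\delta)+O(hw_{m+1}(x)).
\end{align*}
By the definition of $S$,
\[
|\Delta_s^2g(0)|\le CSw_n(x)(1+|s|)^{n+2}\delta^{-1-\alpha}(r^{1+\alpha}+\eta).
\]
Lemma \ref{lem:gauss}(\textit{ii}) now gives
\[
|\Delta_v^2u(t,x)|\le C\big(\delta^{1-\alpha}S+\delta^{-1-\alpha}\big)w_n(x)(r^{1+\alpha}+\eta),
\]
and this bound also covers the case $h>T-t$. Thus $S\le C\delta^{1-\alpha}S+C\delta^{-1-\alpha}$. Since $\alpha<1$, we may fix $\delta$ with $C\delta^{1-\alpha}\le\frac12$.
\end{proof}

\subsection{Smoothing Semigroups}

By Lemma \ref{lem:adm}, the following theorem gives a stronger conclusion than the regularity statement of \cite[Theorem 5.7]{BF}, under weaker hypotheses.

\begin{theorem}[Endpoint Regularity under First-Order Smoothing]\label{thm:smoothing}
Let $\Phi$ be weakly admissible and $\gamma\in(0,1)$. Suppose that
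\begin{equation}\label{eq:smooth}
|P_{t,s}[\varphi](x+y)-P_{t,s}[\varphi](x)|\le K(s-t)^{-\gamma}w_m(x)\|\varphi\|_\infty\|y\|
\end{equation}
for all bounded Lipschitz $\varphi$, $t<s$, $x\in H$ and $\|y\|\le1$. Then $V$ has property $(\mathrm R_\alpha)$ for every $\alpha\in(0,1)$ with $\gamma(1+\alpha)\le1$.
\end{theorem}

\begin{proof}
Increasing $\gamma$, we may assume $\gamma=1/(1+\alpha)>1/2$. Let $\|p\|=1$ with $e^{hA^*}p\ne0$. Fix $c>0$ with $c\le1/(2K)$ and $cT^\gamma\le1$, and put
\[
y:=\frac{ch^\gamma}{w_m(x)}\frac{e^{hA^*}p}{\|e^{hA^*}p\|},\qquad d:=\langle p,e^{hA}y\rangle=\frac{ch^\gamma\|e^{hA^*}p\|}{w_m(x)},\qquad\varphi(z):=1\wedge\frac{|\langle p,z-e^{hA}x\rangle|}{d}.
\]
Then $\varphi(e^{hA}x)=0$, $\varphi(e^{hA}(x+y))=1$ and $\|y\|^2\le Ch$. By \eqref{eq:freeze}, both $P_{t,t+h}[\varphi](x)$ and $1-P_{t,t+h}[\varphi](x+y)$ are at most $(\|Q^{1/2}p\|+Chw_1(x))/d$. By \eqref{eq:smooth}, their sum is at least $1/2$. By homogeneity it follows that
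\begin{equation}\label{eq:obs2}
h^\gamma\|e^{hA^*}p\|\le Cw_{m+1}(x)\big(\|Q^{1/2}p\|+h\|p\|\big),\qquad p\in H.
\end{equation}
Apply Proposition \ref{prop:crit} with $\K$ the unit ball.
\end{proof}

\begin{remark}[Sharpness]
Let $\gamma\in(\frac12,1]$, $H=\R$, $A=b=0$ and $\sigma(t)=t^{\gamma-1/2}$. The variance over $[t,s]$ is at least $(s-t)^{2\gamma}/(2\gamma)$, so \eqref{eq:smooth} and the second-order estimate of \cite{BF} hold. For $\Phi=-(x^2+t^{2\gamma})^{1/(2\gamma)}$, the function $(\partial_t+\Lc)\Phi$ is bounded on $\{t>0\}$, so \eqref{eq:super} holds. If $\Psi=\Phi(T,\cdot)$ and $f$ is a large constant, then $V=\Phi$ and $V(0,x)=-|x|^{1/\gamma}$. Hence the exponent is optimal, and differentiability can fail for $\gamma=1$.
\end{remark}

\subsection{Weakly Elliptic Noise}

For better obstacles, smoothing can be replaced by a pointwise condition on $\sigma$.

\begin{definition}[Weak Ellipticity]
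For $\theta\in\{\frac12,1\}$ and $\alpha\in(0,1]$, \emph{condition $(\mathrm E_{\theta,\alpha})$} holds if
\[
\|p\|^{1+\alpha}\le Kw_m(x)\|\sigma(t,x)^*p\|^{2\alpha}\qquad\text{for all }p\in\K_\theta,\ (t,x)\in[0,T]\times H.
\]
\end{definition}

As $\K_\theta$ is bounded, this condition becomes weaker when $\alpha$ decreases.

\begin{theorem}[Regularity without Smoothing]\label{thm:elliptic}
Let $\alpha\in(0,1)$ and let $\Phi$ be weakly admissible. Then $V$ has property $(\mathrm R_\alpha)$ in each of the following cases:
\begin{enumerate}
\item $\Phi$ is semiconcave and $(\mathrm E_{1/2,\alpha})$ holds;
\item $\Phi$ is $N_1$-Lipschitz, and \eqref{eq:sigweak} and $(\mathrm E_{1,\alpha})$ hold.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:half} and \ref{prop:one}, $u$ is $N_\theta$-Lipschitz, with $\theta=\frac12$ and $\theta=1$ respectively. Let $p\in\K_\theta$, $s\in[t,t+h]$ and $p_s:=e^{(t+h-s)A^*}p\in M\K_\theta$. Then
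\[
\|e^{hA^*}p\|^{\frac{1+\alpha}\alpha}\le C\|p_s\|^{\frac{1+\alpha}\alpha}\le Cw_m(x)^{\frac1\alpha}\|\sigma(s,e^{(s-t)A}x)^*p_s\|^2.
\]
Averaging over $s$ replaces the last factor by $\|Q^{1/2}p\|^2/h$. Therefore
\[
h^{\frac1{1+\alpha}}\|e^{hA^*}p\|\le Cw_m(x)\|Q^{1/2}p\|^{\frac{2\alpha}{1+\alpha}}h^{\frac{1-\alpha}{1+\alpha}}\le Cw_m(x)\big(\|Q^{1/2}p\|+h\big),
\]
and Proposition \ref{prop:crit} applies with $\K=\K_\theta$.
\end{proof}

\subsection{Second Differences along the Noise}

The contraction in Proposition \ref{prop:crit} is lost at $\alpha=1$. To reach this exponent we use the sign of $\Phi-V$. For additive noise, define
\[
|v|_B:=\inf\big\{c\ge0:|\langle e^{sA}v,p\rangle|\le c\|B^*p\|\text{ for all }p\in H,\ s\in[0,T]\big\}\in[0,\infty].
\]

\begin{theorem}[$\Cc^{1,1}$ Regularity along the Noise]\label{thm:noise}
Let the noise be additive, let $\Phi$ be regular, and let $(\mathrm E_{1,\alpha})$ hold for some $\alpha\in(0,1)$. Then there are $C$ and $n$ such that
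\[
|\Delta^2_vV(t,x)|\le\frac{Cw_n(x)}{T-t}|v|_B^2,\qquad t<T,\quad|v|_B\le1.
\]
If $(\mathrm E_{1,1})$ holds, then $V$ has property $(\mathrm R_1)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:elliptic}, $\nabla u$ is $\alpha$-H\"older in $x$ with a polynomial weight, uniformly in $t$. It is also weakly continuous in $(t,x)$, since $\langle\nabla u,z\rangle$ is a locally uniform limit of difference quotients. Set
\[
\hat f:=(T-t)f+V,\qquad F:=\hat f+\langle b,\nabla u\rangle,\qquad G:=(T-t)\Phi-u\ge0.
\]
Let $Y^{t,x}$ solve \eqref{eq:sde} with $b=0$. For $s\le t+h$ we have $\|X_s^{t,x}-Y^{t,x}_s\|_k\le Chw_1(x)$. Write $w:=w_n$ for a fixed, sufficiently large $n$. Then \eqref{eq:mv} and \eqref{eq:super} give
\begin{equation}\label{eq:mvY}
|\E u(t+h,Y^{t,x}_{t+h})-u(t,x)|\le Chw(x),\qquad\E G(t+h,Y_{t+h}^{t,x})\le G(t,x)+Chw(x).
\end{equation}

\emph{Step 1: Removing the drift.} Let $Y=Y^{t,x}$, and let $\rho$ be a stopping time in $[t,T]$ with $G(s,Y_s)>0$ for $t\le s<\rho$. We claim that
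\begin{equation}\label{eq:mart}
u(t,x)=\E\Big[u(\rho,Y_\rho)+\int_t^\rho F(s,Y_s)\dd s\Big].
\end{equation}
Define
\[
D_h(s,y):=\E\Big[u(s+h,X_{s+h}^{s,y})+\int_s^{s+h}\hat f(r,X_r^{s,y})\dd r\Big]-u(s,y).
\]
Integration by parts shows that $u(r,X^{s,y}_r)+\int_s^r\hat f$ is a martingale up to $\tau^*_{s,y}$. The strong Markov property and \eqref{eq:mv} then yield $|D_h(s,y)|\le Chw(y)\Prob(\tau^*_{s,y}<s+h)^{1/2}$. This probability tends to zero when $h\to0$ and $(s,y)$ tends to a point of the open set $\{G>0\}$. A Taylor expansion of $u(s+h,\cdot)$ around $Y^{s,y}_{s+h}$ gives, up to an error $O(h^{1+\alpha}w(y))$,
\begin{align*}
\E u(s+h,Y^{s,y}_{s+h})-u(s,y)=D_h(s,y)-\E\int_s^{s+h}\Big[&\hat f(r,Y_r^{s,y})\\
&+\big\langle\nabla u(s+h,Y^{s,y}_{s+h}),e^{(s+h-r)A}b(r,Y_r^{s,y})\big\rangle\Big]\dd r.
\end{align*}
Take a uniform partition of $[t,T]$ with mesh $h$. At each node $s$, apply this identity with $y=Y_s$ and multiply by $\ind_{\{s<\rho\}}$. Then take expectations and sum. The left side telescopes to $\E u(\rho_h,Y_{\rho_h})-u(t,x)$, where $\rho_h$ is the first node not smaller than $\rho$. As $h\to0$, dominated convergence shows that the sum of the terms $D_h$ vanishes and that the integrals converge to $\E\int_t^\rho F(s,Y_s)\dd s$. This proves \eqref{eq:mart}.

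\emph{Step 2: The linear part.} Fix $t_0$ and $v$ with $0<h:=|v|_B^2\le1$, and put $v_s:=e^{(s-t_0)A}v$. Note that $\|v_s\|\le\|B\|\sqrt h$. For $t_0\le t\le r\le s$ we have $\langle v_s,p\rangle^2\le h\|B^*e^{(s-r)A^*}p\|^2$. Integrating in $r$, we see that Lemma \ref{lem:gauss}(\textit{i}) applies to the centered part of $Y^{t,x}_s$ with $a=v_s\sqrt{(s-t)/h}$. Since $F$ is $\alpha$-H\"older in $x$ with a polynomial weight,
\[
|\E\,\Delta^2_{v_s}F(s,Y_s^{t,x})|\le Cw(x)\,h\,(s-t)^{\alpha/2-1}.
\]
For $s-t\ge h$ this follows from Lemma \ref{lem:gauss}(\textit{ii}) with $\delta^2=h/(s-t)$. For $s-t<h$ it follows directly from $\|v_s\|\le C\sqrt h$. Hence $U(t,x):=\E\int_t^TF(s,Y^{t,x}_s)\dd s$ and the regular obstacle satisfy
\begin{equation}\label{eq:U}
|\Delta^2_{v_t}U(t,x)|+|\Delta^2_{v_t}\Phi(t,x)|+|\Delta^2_{2v_t}\Phi(t,x)|\le Chw(x),\qquad t\ge t_0.
\end{equation}

\emph{Step 3: Growth at contact points.} Let $S:=\sup_{t\ge t_0,\,x}|\Delta^2_{v_t}G(t,x)|/w(x)$, which is finite. For $R>0$ put $\epsilon_R:=\Prob(|\xi|>R)^{1/2}$. We claim that, if $G(t,y)=0$ and $j\in\{1,2\}$, then
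\begin{equation}\label{eq:growth}
0\le G(t,y\pm jv_t)\le(C_Rh+C\epsilon_RS)w(y).
\end{equation}
This is clear if $t+h>T$, since $G\le C(T-t)w$. Otherwise, let $\tilde Y:=Y^{t,y}_{t+h}$ and $\tilde v:=v_{t+h}$. By \eqref{eq:mvY} and \eqref{eq:U},
\[
G(t,y\pm jv_t)\le\Delta^2_{jv_t}G(t,y)\le\E\,\Delta^2_{j\tilde v}G(t+h,\tilde Y)+Chw(y).
\]
By Step 2, $\tilde Y$ has the law of $Y'+\xi\tilde v$ with $Y'$ independent of $\xi$. Ratios of values of the normal density on $[-R-2,R+2]$ are bounded, and $G\ge0$. So the event $\{|\xi|\le R\}$ contributes at most $C_R\,\E G(t+h,\tilde Y)\le C_Rhw(y)$ to the expectation. On its complement use the definition of $S$ and the identity $\Delta^2_{2v}g(y)=\Delta_v^2g(y+v)+2\Delta^2_vg(y)+\Delta^2_vg(y-v)$. That contribution is at most $C\epsilon_RSw(y)$, and \eqref{eq:growth} follows.

\emph{Step 4: Propagation.} The processes $Y^{t,x}_s+jv_s$, $j\in\{-1,0,1\}$, solve the linear equation from $x+jv_t$. Let $\rho$ be the first time at which $G$ vanishes along one of them. We have $\rho\le T$ because $G(T,\cdot)=0$. By \eqref{eq:mart} and the strong Markov property,
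\[
\Delta^2_{v_t}(u-U)(t,x)=\E\,\Delta^2_{v_\rho}(u-U)(\rho,Y^{t,x}_\rho).
\]
At time $\rho$, all three values of $G$ are controlled by \eqref{eq:growth}. Together with \eqref{eq:U}, this gives $S\le C_Rh+C\epsilon_RS$. Choosing $R$ large, we obtain $S\le Ch$. At $t=t_0$ this is the first assertion.

Finally, $(\mathrm E_{1,1})$ says that $\|p\|\le C\|B^*p\|$ on $\K_1$. By \eqref{eq:dom} and density, this inequality holds on all of $H$. Thus $|v|_B\le C\|v\|$, and Lemma \ref{lem:second} gives $(\mathrm R_1)$.
\end{proof}

\section{Necessary Conditions for Regularity}

In this section the noise is additive. We construct value functions with large second differences at a sequence of points tending to the origin.

\subsection{Localization}

Fix a unit vector $e\in\Dom(A^*)$, the points $x_n:=2^{-n}e$ for $n\ge1$, and disjoint open intervals $I_n\subset(0,1)$ containing $2^{-n}$. We regard functions on $\R$ as functions of $\langle e,x\rangle$. Choose nonnegative $\phi_n,\chi_n,\zeta_n\in\Cc_c^\infty(I_n)$ and $r_n>0$ such that:
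\begin{itemize}
\item $\phi_n\le1$, and $\phi_n=1$ on $[2^{-n}-r_n,2^{-n}+r_n]$;
\item $\chi_n=1$ near $\supp\phi_n$;
\item $\zeta_n=0$ on $\supp\phi_n$, and $\Lc\chi_n\le(1+\|x\|^2)\zeta_n$.
\end{itemize}
The last choice is possible because $\Lc\chi_n=\chi_n'\,(\langle A^*e,x\rangle+\langle e,b\rangle)+\frac12\chi_n''\|B^*e\|^2$. Fix $\varepsilon_n>0$ with $\sum_n\varepsilon_n(\|\phi_n\|_{\Cc^{n+3}}+\|\zeta_n\|_{\Cc^{n+3}})<\infty$. Fix also an odd $\psi\in\Cc_c^\infty(\R)$ with $\psi(s)=s$ near $0$ and $0\le\psi(s)\le s\wedge T$ for $s\ge0$.

\begin{lemma}[Decoupling]\label{lem:loc}
Let $\ell_n:[0,T]\times H\to[-T,T]$ be continuous, and consider the data
\[
\Phi:=\sum_n\varepsilon_n\phi_n\,(t-\ell_n),\qquad f:=T(1+\|x\|^2)\sum_n\varepsilon_n\zeta_n,\qquad\Psi:=0\le\Phi(T,\cdot).
\]
Let $d_n:=\E\sup_{s\le T}(\ell_n(s,X_s^{0,x_n})-s)^+$. Then, for $\|v\|\le r_n$,
\[
\Delta_v^2V(0,x_n)\le-\varepsilon_n\big(\ell_n(0,x_n+v)-2d_n\big).
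\]
\end{lemma}

\begin{proof}
Stopping at once gives $V(0,x_n+v)\le-\varepsilon_n\ell_n(0,x_n+v)$. From $x_n-v$, stop when $\phi_n$ first vanishes, or else at $T$. This costs nothing, so $V(0,x_n-v)\le0$.

Now start from $x_n$ and let $\tau$ be any stopping time. For $k\ne n$, the $k$-th term of $\Phi$ is at least $-T\varepsilon_k\chi_k$, and $\chi_k(x_n)=0$. By It\^o's formula,
\[
\E\chi_k(X_\tau)\le\E\int_0^\tau(1+\|X_s\|^2)\zeta_k(X_s)\dd s.
\]
Thus the running cost compensates all terms with $k\neq n$, and $V(0,x_n)\ge-\varepsilon_nd_n$.
\end{proof}

\begin{lemma}[Excursions above a Line]\label{lem:line}
Let $k>2$, $\nu\ge0$ and $0<\delta\le T$, with $\nu^k\le\delta$. Let $\Theta$ be a continuous process such that $\Theta^*_s:=\sup_{r\le s\wedge T}|\Theta_r|$ satisfies $\|\Theta_s^*\|_k\le L(\sqrt{\delta s}+\nu s)$. Then $\E\sup_{s\le T}(\Theta_s-s)^+\le C_0\delta$, where $C_0$ depends only on $k$, $L$ and $T$.
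\end{lemma}

\begin{proof}
Use $(\Theta_s-s)^+\le s^{1-k}|\Theta_s|^k$ on the intervals $[2^j\delta,2^{j+1}\delta]$. With sums over $j\ge0$ such that $2^j\delta\le T$, the expectation is at most
\[
\E\Theta^*_\delta+\sum_j(2^j\delta)^{1-k}\E(\Theta^*_{2^{j+1}\delta})^k\le C\delta+C\sum_j2^j\delta\,(2^{-jk/2}+\nu^k)\le C_0\delta.\qedhere
\]
\end{proof}

\subsection{Characterization of the Optimal Exponent}

We can now prove the main result.

\begin{theorem}[Necessary and Sufficient Condition]\label{thm:iff}
Let $A$ generate an analytic semigroup, let the noise be additive, and let $b$ be jointly continuous. For $\alpha\in(0,1]$, the following are equivalent:
\begin{enumerate}
\item there is $K$ such that $\|p\|^{1+\alpha}\le K\|B^*p\|^{2\alpha}$ for all $p\in\K_1$;
\item $V$ has property $(\mathrm R_\alpha)$ for all data with a regular obstacle;
\item for all data with $\Phi=0$, the function $V(0,\cdot)$ is of class $\Cc^{1,\alpha}$ in some neighborhood of the origin.
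\end{enumerate}
For $\alpha=1$ these conditions hold if and only if $B$ is onto. In particular, they fail for $\alpha=1$ whenever $\dim H=\infty$ and $B$ is Hilbert--Schmidt.
\end{theorem}

\begin{proof}
Theorems \ref{thm:elliptic} and \ref{thm:noise} show that (\textit{i}) implies (\textit{ii}), which implies (\textit{iii}). For $\alpha=1$, we have seen that (\textit{i}) means that $B^*$ is bounded below, that is, $B$ is onto. We now assume that (\textit{i}) fails and disprove (\textit{iii}).

\emph{Step 1: Choice of a direction.} For $p\ne0$ write $\varrho:=\|p\|$ and $\delta:=\|B^*p\|^2+\varrho^{2+1/\alpha}$. The ratio $\|B^*p\|^2/\varrho^{1+1/\alpha}$ has infimum zero on $\K_1\setminus\{0\}$, and hence on $c\K_1\setminus\{0\}$ for every $c\in(0,1)$. We may also replace $p$ by $M^{-1}e^{sA^*}p$ with $s$ small. Therefore
\begin{equation}\label{eq:ratio}
\inf\big\{\delta/\varrho^{1+1/\alpha}:0\ne p\in\K_1\cap\Dom((A^*)^2)\big\}=0.
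\end{equation}
When this ratio is small, so are $\varrho$, $\delta$ and $\delta/\varrho$. Below, constants depend on neither $p$ nor $n$.

\emph{Step 2: Extension in time.} By analyticity, for $p\in\K_1$, $j\in\{1,2\}$ and $0<t\le T$,
\begin{equation}\label{eq:besov}
\|(A^*)^je^{tA^*}p\|\le\sup_{\|z\|\le1}N_1(A^je^{tA}z)\le C\int_0^T(s+t)^{-j}\dd s.
\end{equation}
For $p$ as in \eqref{eq:ratio}, set
\[
p(t):=(I-2tA^*)e^{tA^*}p,\qquad g(t):=p'(t)+A^*p(t)=-4t(A^*)^2e^{tA^*}p.
\]
These functions are continuous on $[0,T]$, and \eqref{eq:besov} gives $\|p'(t)\|\le C(1+\log(T/t))$. Thus
\[
\|p(t)\|\le C\varrho,\qquad\|g(t)\|\le C,\qquad\|p(t)-p\|\le Ct^{3/4}.
\]
Define $\pi(t,x):=\langle p(t),x-e^{tA}x_n\rangle$ and $\ell_n:=\psi(\pi)\le\pi^+$. The vector $p$ will be chosen separately for each $n$.

\emph{Step 3: Estimate of $d_n$.} Let $Z_s:=\int_0^se^{(s-r)A}B\dd W_r$. Then
\[
\langle p(s),Z_s\rangle=\int_0^s\langle g(r),Z_r\rangle\dd r+\int_0^s\langle B^*p(r),\mathrm dW_r\rangle.
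\]
Here $\langle g(r),Z_r\rangle$ is centered Gaussian with variance at most $Cr$, and $\|B^*p(r)\|\le\sqrt\delta+Cr^{3/4}$. So the supremum of $|\langle p(r),Z_r\rangle|$ over $[0,s]$ has $L^k$ norm at most $C(\sqrt{\delta s}+s^{5/4})$. That norm is also at most $C\varrho$, and $\min(s^{5/4},\varrho)\le\varrho^{1/5}s$. The drift $b$ contributes at most $C\varrho s$ to the corresponding norm of $\Theta_s:=\pi(s,X_s^{0,x_n})$. Hence
\[
\|\Theta_s^*\|_k\le C(\sqrt{\delta s}+\varrho^{1/5}s).
\]
Lemma \ref{lem:line}, with $k=5(2+1/\alpha)$, gives $d_n\le C_0\delta$.

\emph{Step 4: Second differences.} Put $v_n:=(2C_0+1)\delta p/\varrho^2$. Then $\delta/\|v_n\|^{1+\alpha}$ is a fixed multiple of $(\varrho^{1+1/\alpha}/\delta)^\alpha$. By \eqref{eq:ratio} we can choose $p$ such that
\[
\|v_n\|\le r_n,\qquad\ell_n(0,x_n+v_n)=(2C_0+1)\delta,\qquad\varepsilon_n\delta\ge n\|v_n\|^{1+\alpha}.
\]
For the data of Lemma \ref{lem:loc} we obtain
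\begin{equation}\label{eq:bad}
\Delta_{v_n}^2V(0,x_n)\le-n\|v_n\|^{1+\alpha},\qquad x_n\to0,\quad v_n\to0.
\end{equation}

\emph{Step 5: Reduction to the zero obstacle.} We have
\[
(\partial_t+\Lc)\ell_n=\psi'(\pi)\big(\langle g(t),x-e^{tA}x_n\rangle+\langle p(t),b(t,x)\rangle\big)+\tfrac12\psi''(\pi)\|B^*p(t)\|^2.
\]
These functions, and the $\ell_n$, lie in $\Lip_1$ with uniform constants. By the product rule and the choice of $\varepsilon_n$, both $\Phi$ and the termwise derivative $F:=(\partial_t+\Lc)\Phi$ belong to $\Lip_1$. It\^o's formula, applied termwise, shows that $V-\Phi$ is the value function with running cost $f+F\in\Lip_2$, obstacle $0$ and terminal cost $-\Phi(T,\cdot)\le0$. Since $\psi$ is odd, $\Delta^2_{v_n}\Phi(0,x_n)=0$. So $V-\Phi$ satisfies \eqref{eq:bad}, and (\textit{iii}) fails.
\end{proof}

When $b=0$, the costs in this counterexample are $\Cc^\infty$ in $x$. Smoother dependence on the state therefore does not improve the exponent. On the other hand, Theorem \ref{thm:iff} improves the exponent $1/\gamma-1$ under the smoothing hypothesis itself.

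\begin{corollary}[Smoothing and Regular Obstacles]
In the setting of Theorem \ref{thm:iff}, let \eqref{eq:smooth} hold with $\gamma\in(\frac12,1)$ and let $\Phi$ be regular. Then $V$ has property $(\mathrm R_\alpha)$ for $0<\alpha<(3-2\gamma)/(1+2\gamma)$.
\end{corollary}

\begin{proof}
Let $p\in\K_1$ and $\vartheta\in(\frac12,1)$. By \eqref{eq:besov}, $\|e^{sA^*}p-p\|\le Cs^\vartheta$. Hence \eqref{eq:obs2} at $x=0$ gives $\|p\|\le Ch^{1/2-\gamma}(\|B^*p\|+h^\vartheta)$ for all small $h$. Optimizing in $h$, we get $\|p\|\le C\|B^*p\|^{1-(\gamma-1/2)/\vartheta}$. Taking $\vartheta$ close to $1$ yields $(\mathrm E_{1,\alpha})$ whenever $2\alpha/(1+\alpha)<3/2-\gamma$.
\end{proof}

\section{Application: The Stochastic Heat Equation}

We now compute the exponents for $H=L^2(0,\pi)$ and the Dirichlet Laplacian $A$, with orthonormal eigenvectors $Ae_k=-k^2e_k$. The coefficients satisfy Assumption \ref{ass:dyn} and, for some $c>0$ and $\kappa\ge0$,
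\begin{equation}\label{eq:nondeg}
\|\sigma(t,x)^*p\|\ge c\|(-A)^{-\kappa/2}p\|\qquad\text{for all }t,x,p.
\end{equation}
The model case is $b=0$ and $\sigma\equiv B=(-A)^{-\kappa/2}$, for which $|v|_B=\|(-A)^{\kappa/2}v\|$. It satisfies Assumption \ref{ass:dyn} for every $\kappa\ge0$. The noise is white for $\kappa=0$ and of trace class for $\kappa>1/2$. For $\kappa>1/2$, a multiplicative example is $\sigma(x)\xi=(-A)^{-\kappa/2}[g(x(\cdot))\xi]$, with $g:\R\to\R$ bounded and Lipschitz and $\inf g>0$.

\begin{theorem}[Optimal Exponents]\label{thm:heat}
Under \eqref{eq:nondeg}, $V$ has property $(\mathrm R_\alpha)$ in each of the following cases:
\begin{enumerate}
\item $\alpha=\frac{1-\kappa}{1+\kappa}$, where $0<\kappa<1$ and $\Phi$ is weakly admissible;
\item $\alpha=\frac1{1+2\kappa}$, where $\kappa>0$ and $\Phi$ is weakly admissible and semiconcave;
\item $\alpha=\frac1{1+\kappa}$, where $\kappa\ge0$, the noise is additive and $\Phi$ is regular. For $\kappa>0$ it suffices that \eqref{eq:sigweak} holds and that $\Phi$ is weakly admissible and $N_1$-Lipschitz.
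\end{enumerate}
In the model case, none of these exponents can be replaced by a larger $\alpha\le1$. For $\kappa\ge1$, weak admissibility alone guarantees no positive exponent.
\end{theorem}

\begin{proof}
\emph{Step 1: Regularity.} For $\lambda\ge1$,
\[
\int_0^h\lambda^{-\kappa}e^{-2s\lambda}\dd s\ge\tfrac h2\lambda^{-\kappa}e^{-h\lambda}\ge C^{-1}h^{1+\kappa}e^{-2h\lambda}.
\]
Hence $h^{(1+\kappa)/2}\|e^{hA}p\|\le C\|Q^{1/2}p\|$, and (\textit{i}) follows from Proposition \ref{prop:crit} with $\K$ the unit ball.

Next let $p\in\K_\theta$ and $\lambda>0$, and let $p_\lambda$ be the projection of $p$ onto the modes with $k^2>\lambda$. Then $\|p_\lambda\|^2=\langle p,p_\lambda\rangle\le N_\theta(p_\lambda)\le C\lambda^{-\theta}\|p_\lambda\|$. Together with \eqref{eq:nondeg}, this gives
\[
\|p\|\le C\lambda^{\kappa/2}\|\sigma(t,x)^*p\|+C\lambda^{-\theta}.
\]
Optimizing in $\lambda$ yields $\|p\|\le C\|\sigma(t,x)^*p\|^{2\theta/(2\theta+\kappa)}$, which is $(\mathrm E_{\theta,\alpha})$ with $\alpha=\theta/(\theta+\kappa)$. Theorems \ref{thm:elliptic} and \ref{thm:noise} give (\textit{ii}) and (\textit{iii}).

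\emph{Step 2: Optimality in (iii).} By \eqref{eq:dom}, a fixed multiple of $k^{-2}e_k$ lies in $\K_1$. For this vector, $\|p\|^{1+\alpha}/\|B^*p\|^{2\alpha}$ is a fixed multiple of $k^{2(\alpha(1+\kappa)-1)}$. This is unbounded if $\alpha>1/(1+\kappa)$, and Theorem \ref{thm:iff} applies.

\emph{Step 3: The remaining counterexamples.} Let $\max(0,\frac{1-\kappa}2)<\vartheta\le\frac12$ and $\alpha>\vartheta/(\vartheta+\kappa)$. We use Lemma \ref{lem:loc} with $e=e_1$ and
\[
\ell_n(x):=\lambda^{-1}\psi\big(\lambda^{1-\vartheta}\langle e_k,x\rangle\big),\qquad\lambda:=k^2,\qquad\delta:=\lambda^{-2\vartheta-\kappa},
\]
where $k=k_n\ge2$ is large. Note that $\lambda\delta\le1$, and $\lambda\delta\to0$ as $k\to\infty$. Writing $r$ for the argument of $\psi$, we have
\[
\|\nabla\ell_n\|\le C,\qquad\|\nabla^2\ell_n\|\le C\lambda^{1-2\vartheta},\qquad\Lc\ell_n=-r\psi'(r)+\tfrac12\lambda\delta\,\psi''(r).
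\]
So $\Phi$ is Lipschitz and $(\partial_t+\Lc)\Phi$, computed termwise, is bounded. Thus \eqref{eq:super} holds and $\Phi$ is weakly admissible. For $\kappa>1/2$ it is also admissible in the sense of \cite{BF}, by \cite[Theorem 6.2]{BF}. If $\vartheta=\frac12$, then $\Phi$ has a bounded Hessian and is semiconcave.

The process $\Theta_s:=\lambda^{-\vartheta}\langle e_k,X_s^{0,x_n}\rangle$ equals $\sqrt\delta\int_0^se^{-\lambda(s-s')}\dd\beta_{s'}$ for a real Brownian motion $\beta$. Integration by parts gives $\Theta_s^*\le2\sqrt\delta\sup_{s'\le s}|\beta_{s'}|$. Since $\ell_n(X_s)\le\Theta_s^+$, Lemma \ref{lem:line} yields $d_n\le C_0\delta$. Take $v_n:=(2C_0+1)\delta\lambda^\vartheta e_k$. For large $k$ we have $\|v_n\|\le r_n$ and $\ell_n(x_n+v_n)=(2C_0+1)\delta$, so
\[
\Delta^2_{v_n}V(0,x_n)\le-\varepsilon_n\delta=-c'\varepsilon_n\|v_n\|^{1+\frac\vartheta{\vartheta+\kappa}},
\]
with $c'>0$ independent of $n$ and $k$. Choosing each $k_n$ large enough, we obtain \eqref{eq:bad}. The choice $\vartheta=\frac12$ proves optimality in (\textit{ii}). Letting $\vartheta\downarrow\max(0,\frac{1-\kappa}2)$ proves optimality in (\textit{i}) and the assertion for $\kappa\ge1$.
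\end{proof}

\begin{remark}[Comparison and Scope]
In the range $1/2<\kappa<1$ of \cite[Lemma 7.3]{BF}, the exponent in (\textit{iii}) lies between $1/2$ and $2/3$. The exponent obtained there is below $1/3$ and vanishes as $\kappa\uparrow1$. By Remark \ref{rem:ex}, case (\textit{iii}) includes the concave cylindrical obstacles of \cite{BF}, and case (\textit{ii}) includes the square norm. One case is not settled here. For regular obstacles and multiplicative noise that violates \eqref{eq:sigweak}, we prove the exponent $1/(1+2\kappa)$ but do not determine the optimal one.
\end{remark}

\end{document}
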